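\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=3.7cm,vmargin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\HM}{\mathcal{HM}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\HMod}{\mathrm{HMod}}

\title[Minimal geodesics and handlebodies]{Minimal geodesics and the classifying space of the handlebody group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hainaut and Petersen that the hyperbolic surfaces whose short geodesics cut them into pieces of genus zero form a classifying space for the handlebody group. Every hyperbolic metric on the boundary of a handlebody singles out a system of disjoint meridians, and this allows us to deduce the theorem directly from the contractibility of Teichm\"uller space. The argument also applies to fixed loci of finite subgroups.
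\end{abstract}

\maketitle

\section{Introduction}

\subsection{The handlebody group and the moduli space of surfaces}
Fix integers $g,n,m\geq 0$ with $2g-2+n+m>0$, and a handlebody $V$ of genus $g$ whose boundary carries $n$ labelled points and $m$ labelled disks, all disjoint. Consider orientation-preserving diffeomorphisms which are the identity on these points and disks. Their isotopy classes form the \emph{handlebody group} $\HMod=\HMod_{g,n}^m$ in the case of $V$, and the \emph{mapping class group} $\Mod=\Mod_{g,n}^m$ in the case of $\partial V$. It is classical that restriction to the boundary identifies $\HMod$ with a subgroup of $\Mod$; see \cite{hatcher,hensel}.

Fix also $0<\varepsilon<\log(3+2\sqrt2)$, and call a closed geodesic \emph{short} if its length is less than $\varepsilon$. We write $\M_{g,n}^m$ for the moduli orbifold of genus $g$ hyperbolic surfaces having $n$ labelled cusps and $m$ labelled, parametrized geodesic boundary circles of length $\varepsilon$. Inside it lies the open locus $\HM_{g,n}^m$ of those surfaces for which every component of the complement of the short geodesics has genus zero. The purpose of this note is to give a simple proof of the following result \cite[Theorem 1.4]{hp}.

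\begin{thm}[Hainaut--Petersen]\label{main}
The orbifold $\HM_{g,n}^m$ is the quotient of a contractible manifold by a properly discontinuous action of $\HMod_{g,n}^m$, and is therefore an orbifold classifying space for this group. For $m>0$ the action is free, and $\HM_{g,n}^m$ is a classifying space in the ordinary sense.
\end{thm}

\subsection{Earlier proofs}
Hainaut and Petersen used Theorem \ref{main} to show that the top weight cohomology of the moduli space of curves injects into the cohomology of the handlebody group. Their proof starts from Giansiracusa's identification of the handlebody operad with the derived modular envelope of the framed little disks \cite{giansiracusa}. They retract onto the thick part of moduli space, following Ji--Wolpert \cite{jiwolpert}, and use a Reedy cofibrancy argument to recognize the result as Giansiracusa's homotopy colimit. This also yields an equivalence of operads, which we do not discuss.

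A second route was pointed out by Petersen and Wade \cite{pw}. They stratify a truncation of the relevant cover of $\HM_{g,n}^m$ by coloured disk systems, and show that it has the homotopy type of the indexing poset. One then needs the contractibility of a poset of disk systems. Results of that kind are proved by disk surgery and induction on the handlebody; see McCullough \cite{mccullough} and Hensel--Osajda--Przytycki \cite{hop}.

\subsection{Minimal geodesics}
The proof given here involves no operad, stratification or complex of disks, and it treats all $(g,n,m)$ at once. Its inputs are the textbook facts collected in Section \ref{sec:background}.

Here is the idea. Given any point $X$ of Teichm\"uller space $T$, consider the closed geodesics which are null-homotopic in $V$. Call one of them \emph{minimal} if its mod $2$ homology class is not a sum of classes of strictly shorter ones. A single cut-and-paste shows that the minimal geodesics form a multicurve $\mu(X)$, which cuts the surface into pieces of genus zero. Under a small perturbation of $X$, this multicurve can only lose components. The preimage of $\HM_{g,n}^m$ in $T$ turns out to be a disjoint union of translates of
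\[ T_V=\{X\in T : \text{all curves of $\mu(X)$ are short on $X$}\}. \]
To contract a sphere in $T_V$, we fill it with a disk in $T$, and then make the minimal geodesics short, one simplex of the disk at a time.

Since $\mu(X)$ involves no choices, the same argument gives the following complement. It answers a question of Andrew, Hensel, Hughes and Wade \cite[Problem 5]{ahhw}, and is not needed for Theorem \ref{main}.

\begin{thm}\label{proper}
Every finite subgroup of $\HMod$ has contractible fixed locus in $T_V$. Thus $T_V$ is a classifying space for proper actions of the handlebody group.
\end{thm}

\begin{rem}
The individual techniques are old. Cutting and pasting shortest curves in a planar cover belongs to the circle of ideas around Maskit's planarity theorem \cite{maskit,bowditch} and the equivariant loop theorem of Meeks--Yau \cite{meeksyau}. Minimal geodesics are analogous to the \emph{relevant cycles} of a weighted graph \cite{vismara}, and shortest cycle bases of planar graphs were uncrossed in \cite{hm}. The sets $U_\sigma$ below are familiar from the comparison between the thin part of Teichm\"uller space and the curve complex \cite{ivanov}, and our extension over simplices is an instance of the carrier lemma. What appears to be new is the use of $\mu$, defined on all of $T$, to transfer contractibility from $T$ to $T_V$.
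\end{rem}

\section{Some Teichm\"uller theory and handlebody topology}\label{sec:background}

\subsection{Fenchel--Nielsen coordinates and length functions}
Remove from $\partial V$ the marked points and the interiors of the marked disks, and call the result $S$. Let $T$ be the Teichm\"uller space of hyperbolic metrics on $S$ with cusps at the punctures and parametrized geodesic boundary circles of length $\varepsilon$, taken up to isotopy fixing $\partial S$. The group $\Mod$ acts properly discontinuously on $T$, with quotient orbifold $\M_{g,n}^m$. The action is free if $m>0$, because an isometry fixing a boundary circle pointwise is the identity.

All facts in this subsection are standard; see \cite{buser,fm}. A loop in $S$ which is neither null-homotopic nor peripheral is freely homotopic, on each $X\in T$, to a unique closed geodesic. This geodesic lies in the interior of $X$ and minimizes length in its homotopy class. We identify it with its unoriented homotopy class $\gamma$, and write $\ell_\gamma(X)$ for its length. Each function $\ell_\gamma$ is continuous, and each $X$ has only finitely many closed geodesics of length below a given bound.

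A \emph{multicurve} is a possibly empty set of such classes whose geodesics are simple and pairwise disjoint; this condition does not depend on $X$. For a multicurve $\sigma$, put
\[ U_\sigma=\{X\in T:\ell_\gamma(X)<\varepsilon \text{ for all }\gamma\in\sigma\}. \]
Note that $\sigma\supset\tau$ implies $U_\sigma\subset U_\tau$.

\begin{lem}\label{box}
For every multicurve $\sigma$, the open set $U_\sigma$ is nonempty and contractible. In particular, so is $T=U_\varnothing$.
\end{lem}

\begin{proof}
Extend $\sigma$ to a pants decomposition, with $d=3g-3+n+m$ interior curves. The Fenchel--Nielsen coordinates $T\cong\R_{>0}^d\times\R^{d+m}$ identify $U_\sigma$ with a product of open intervals.
\end{proof}

We also need two classical estimates, for which see \cite[Chapter 4]{buser} and \cite[Lemma 3.1]{wolpert79} respectively. The case of surfaces with boundary follows by doubling.

\begin{thm}[Collar lemma]
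On any $X\in T$, the short primitive closed geodesics form a multicurve.
\end{thm}

\begin{thm}[Wolpert's lemma]
Every $X\in T$ has a neighborhood such that $\ell_\gamma(X)\leq 2\ell_\gamma(Y)$ for all $Y$ in this neighborhood and all simple closed geodesics $\gamma$.
\end{thm}

\subsection{Cut systems and the planar cover}\label{subsec:cut}
For a loop $\gamma$ in $S$, let $[\gamma]$ denote its class in $H_1(\partial V,\F_2)$. Peripheral loops have class zero. A \emph{cut system} is a multicurve with $g$ components and connected complement. By the classification of surfaces, $\Mod$ permutes the cut systems transitively.

\begin{lem}\label{cut}
For a multicurve $\sigma$ the following are equivalent: it cuts $S$ into pieces of genus zero; its classes span a subspace of dimension $g$; it contains a cut system.
\end{lem}

\begin{proof}
A multicurve has connected complement if and only if its classes are linearly independent. Choose a maximal $C\subset\sigma$ with this property. Then $S\setminus C$ has genus $g-|C|$ and every other curve of $\sigma$ separates it, so the genera of the components of $S\setminus\sigma$ add up to $g-|C|$. Each of the three conditions therefore says that $|C|=g$.
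\end{proof}

We call a loop in $S$, simple or not, \emph{$V$-trivial} if it is null-homotopic in $V$. Its class then lies in the $g$-dimensional space
\[ L=\ker\big(H_1(\partial V,\F_2)\to H_1(V,\F_2)\big). \]
A \emph{cut system of $V$} is a cut system consisting of $V$-trivial curves. The belt circles of the handles of $V$ give an example. The classes of any cut system of $V$ form a basis of $L$.

By Dehn's lemma and the irreducibility of $V$, any cut system $C$ of $V$ bounds disjoint disks which cut $V$ into a ball; see e.g.\ \cite{hensel}. This has three well-known consequences.
\begin{enumerate}[(H1)]
\item Every loop in $S$ disjoint from $C$ is $V$-trivial, since it lies in the ball.
\item If $\phi\in\Mod$ takes $C$ to a cut system of $V$, then $\phi\in\HMod$. Indeed, $\phi$ extends first over the disks and then over the ball.
\item The regular cover $\widetilde S\to S$ defined by $\ker(\pi_1S\to\pi_1V)$ has genus zero, since it consists of copies of the genus zero surface $S\setminus C$, glued along circles in the pattern of a tree. In particular, two transverse closed curves in $\widetilde S$ meet in an even number of points.
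\end{enumerate}
Observe that loops in $\widetilde S$ project to $V$-trivial loops, and that every lift of a $V$-trivial loop is closed.

\section{Minimal geodesics and the model for the handlebody group}

\subsection{The minimal multicurve}

\begin{defn}
For $X\in T$ and $r>0$, let $L_X(r)\subset L$ be the span of the classes of all $V$-trivial loops of length less than $r$ on $X$. A $V$-trivial closed geodesic $\gamma$ is \emph{minimal} on $X$ if $[\gamma]\notin L_X(\ell_\gamma(X))$. We write $\mu(X)$ for the set of minimal geodesics.
\end{defn}

A loop with nonzero class can be tightened to a closed geodesic, so $L_X(r)$ is already spanned by the $V$-trivial closed geodesics of length less than $r$.

\begin{prop}\label{key}
For every $X\in T$, the set $\mu(X)$ is a multicurve, and it contains a cut system of $V$.
\end{prop}

\begin{proof}
Give $\widetilde S$ the metric lifted from $X$, and let $\gamma\in\mu(X)$. Then $\gamma$ is primitive: if $\gamma=\delta^k$ with $k\geq2$, then $\delta$ is $V$-trivial because $\pi_1V$ is torsion-free, and $[\gamma]=k[\delta]$ contradicts minimality. Moreover, each lift of $\gamma$ to $\widetilde S$ is an embedded circle. Otherwise it would split into two shorter loops, whose projections are $V$-trivial and have classes adding up to $[\gamma]$.

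Suppose that $\mu(X)$ is not a multicurve. Then two minimal geodesics $\gamma$ and $\delta$, possibly equal, cross transversally somewhere. Lifting the two branches gives embedded geodesic circles $\tilde\gamma$ and $\tilde\delta$ which cross at a point $p\in\widetilde S$. Being distinct geodesics, they are transverse, so by (H3) they meet at a second point $q$. The two circles are divided into four arcs from $p$ to $q$. After possibly exchanging $\gamma$ and $\delta$, we may assume that a shortest of the four is an arc $\beta$ of $\tilde\delta$. Let $\alpha_1$ and $\alpha_2$ be the arcs of $\tilde\gamma$. Each of the loops $\alpha_1\beta^{-1}$ and $\alpha_2\beta^{-1}$ has length at most
\[ \operatorname{length}(\alpha_1)+\operatorname{length}(\alpha_2)=\ell_\gamma(X), \]
and becomes strictly shorter when its corner at $p$ is rounded off. Their projections are $V$-trivial and have classes adding up to $[\gamma]$. This contradicts the minimality of $\gamma$, so $\mu(X)$ is a multicurve.

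Finally, a $V$-trivial closed geodesic is either minimal, or its class is a sum of classes of strictly shorter ones. Since only finitely many geodesics are shorter than a given one, induction on length shows that the classes of $\mu(X)$ span $L$. Now apply Lemma \ref{cut}.
\end{proof}

\begin{lem}\label{bound}
If all curves in some cut system of $V$ have length less than $r$ on $X$, then so do all curves in $\mu(X)$.
\end{lem}

\begin{proof}
We have $L_X(r)=L$, so no geodesic of length at least $r$ is minimal.
\end{proof}

\begin{lem}\label{semi}
Every $X\in T$ has a neighborhood on which $\mu(Y)\subset\mu(X)$.
\end{lem}

\begin{proof}
Fix a cut system of $V$, and a number $r$ exceeding the lengths of its curves on $X$. For $Y$ near $X$, Lemma \ref{bound} and Wolpert's lemma give $\ell_\gamma(X)\leq2\ell_\gamma(Y)<2r$ for all $\gamma\in\mu(Y)$. This leaves finitely many $V$-trivial candidates $\gamma$, independent of $Y$. If a candidate is not minimal on $X$, then $[\gamma]=\sum_i[\delta_i]$ for finitely many $V$-trivial geodesics with $\ell_{\delta_i}(X)<\ell_\gamma(X)$. These inequalities persist near $X$, so $\gamma$ is not minimal on any nearby $Y$.
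\end{proof}

\subsection{Contractibility}
Define
\[ T_V=\bigcup_{C} U_C\subset T, \]
where $C$ runs over the cut systems of $V$. This is a nonempty open set, invariant under $\HMod$. By Proposition \ref{key} and Lemma \ref{bound} we have
\begin{equation}\label{eq:char}
X\in T_V\iff X\in U_{\mu(X)},
\end{equation}
in agreement with the description in the introduction.

\begin{thm}\label{contractible}
The manifold $T_V$ is contractible.
\end{thm}

\begin{proof}
By Whitehead's theorem, it suffices to show that if $D$ is a closed ball of positive dimension, then every map $\partial D\to T_V$ extends to a map $D\to T_V$. As $T$ is contractible, there is an extension $f:D\to T$. Write $\mu_x=\mu(f(x))$. By Lemma \ref{semi} and \eqref{eq:char}, each $x\in D$ has an open neighborhood $W_x$ such that
\begin{enumerate}[(i)]
\item $\mu_y\subset\mu_x$ for all $y\in W_x$;
\item $f(W_x)\subset U_{\mu_x}$ if $x\in\partial D$, and $W_x\cap\partial D=\varnothing$ if $x\notin\partial D$.
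\end{enumerate}
Triangulate $D$ so finely that for each simplex $s$, the union of the closed simplices containing $s$ lies in a single set $W_{x(s)}$. With $b(t)$ denoting the barycenter of a simplex $t$, put
\[ \sigma(s)=\bigcup_{t\supset s}\mu_{b(t)}. \]
By (i) we have $\mu_{b(s)}\subset\sigma(s)\subset\mu_{x(s)}$. So $\sigma(s)$ is a multicurve containing a cut system of $V$, and $U_{\sigma(s)}$ is a nonempty contractible subset of $T_V$. If $s\subset t$, then $\sigma(s)\supset\sigma(t)$, and hence $U_{\sigma(s)}\subset U_{\sigma(t)}$. If $s\subset\partial D$, then (ii) forces $x(s)\in\partial D$, and gives $f(s)\subset U_{\mu_{x(s)}}\subset U_{\sigma(s)}$.

We now construct $h:D\to T_V$ with $h(t)\subset U_{\sigma(t)}$ for every simplex $t$. On $\partial D$ take $h=f$, and treat the remaining simplices in order of dimension. When we reach $t$, the map $h$ already sends $\partial t$ into the nonempty contractible set $U_{\sigma(t)}$, so it extends to a map $t\to U_{\sigma(t)}$. The resulting $h$ is the required extension.
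\end{proof}

\subsection{Passing to the moduli space}

\begin{prop}\label{quotient}
The preimage of $\HM_{g,n}^m$ in $T$ is the disjoint union of the open sets $\phi T_V$, indexed by the cosets $\phi\in\Mod/\HMod$. Consequently $\HM_{g,n}^m\cong[T_V/\HMod]$ as orbifolds.
\end{prop}

\begin{proof}
By the collar lemma and Lemma \ref{cut}, the preimage is the union of the sets $U_C$ over all cut systems $C$. We have $\phi U_C=U_{\phi C}$, and $\Mod$ is transitive on cut systems, so this is the union of the translates $\phi T_V$.

Suppose that $T_V$ meets $\phi T_V$. Then there are cut systems $C$ and $C'$ of $V$ such that $C$ and $\phi C'$ are short on the same surface. By the collar lemma, each curve of $\phi C'$ belongs to $C$ or is disjoint from $C$. Thus $\phi C'$ is a cut system of $V$ by (H1), and $\phi\in\HMod$ by (H2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Theorem \ref{contractible} and Proposition \ref{quotient}. The action of $\HMod$ on $T_V$ is properly discontinuous, and free for $m>0$, because this holds for the action of $\Mod$ on $T$.
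\end{proof}

\section{Fixed loci of finite subgroups}

In this section we prove Theorem \ref{proper}. If $m>0$, then $\HMod$ has a finite-dimensional classifying space and is torsion-free, so there is nothing further to prove. Assume that $m=0$, and let $G\subset\HMod$ be finite.

We use two further published results. First, the fixed locus $T^G$ is nonempty \cite{kerckhoff,wolpert87}. Second, any two points of $T$ are joined by a unique Weil--Petersson geodesic, which depends continuously on its endpoints, and every function $\ell_\gamma$ is convex along it \cite{wolpert87,wolpert10}.

\begin{lem}\label{boxG}
If $\sigma$ is a $G$-invariant multicurve, then $U_\sigma^G$ is nonempty and contractible.
\end{lem}

\begin{proof}
Take $X\in T^G$, and graft a flat cylinder of height $a$ into $X$ along each geodesic of $\sigma$. The construction is canonical, so the resulting conformal structure $X_a$ again lies in $T^G$. It contains an annulus of modulus $a/\ell_\gamma(X)$ around each $\gamma\in\sigma$, whence $\ell_\gamma(X_a)\leq\pi\ell_\gamma(X)/a$ by the Schwarz lemma. Thus $X_a\in U_\sigma^G$ for large $a$. Since $G$ acts by Weil--Petersson isometries and length functions are convex, $U_\sigma^G$ contains the geodesic between any two of its points. It is therefore contractible.
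\end{proof}

\begin{proof}[Proof of Theorem \ref{proper}]
The definition of $\mu$ gives $\mu(\phi X)=\phi\mu(X)$ for $\phi\in\HMod$. Hence $\mu(X)$ is $G$-invariant whenever $X\in T^G$. In particular $T_V^G$, which is open in the manifold $T^G$, contains the nonempty set $U_{\mu(X)}^G$. Now repeat the proof of Theorem \ref{contractible} with $T$, $T_V$ and $U_\sigma$ replaced by their fixed loci. Each multicurve $\sigma(s)$ is a union of $G$-invariant ones, so Lemma \ref{boxG} can take the place of Lemma \ref{box}.
\end{proof}

\end{document}
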